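\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[top=3cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\dd}{\;{\rm d}}
\DeclareMathOperator{\mathm}{m}

\title{Balayage and induction of dynamical systems: a proof by cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the balayage identity of P\`ene and Thomine for transfer operators of recurrent measure-preserving systems. The Poisson equation is tested against one function, cut off along almost invariant sets of finite measure. This treats at once every exponent $p \in [1,\infty]$ and every inducing set, of finite or infinite measure. As applications, we recover the uniqueness of solutions and the invariance under induction of the Green-Kubo formula.
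\end{abstract}

\maketitle

A bounded solution of the Poisson equation $(I-P)f=g$ for a recurrent Markov chain remains a solution when the chain is observed only on a set which carries $g$. This is the balayage identity of probabilistic potential theory~\cite{Revuz}. P\`ene and Thomine~\cite{PT} carried it over to dynamical systems, with the transfer operator in the role of $P$. They applied it to the Green-Kubo formula and to an analogue of degree $3$, and Thomine~\cite{Thomine} later used it to estimate hitting probabilities in $\Z^d$-extensions.

\smallskip

Write $\Lcal$ for the transfer operator of a system $(A,\mathm,T)$, and $\Lcal_B$ for that of the first return map $T_B$ to a subset $B$. The main result of~\cite{PT} is the following.\footnote{It is Proposition~0.1 there, and the invariance of $\mathm_{|B}$ is Corollary~1.1. Numbers and descriptions of proofs refer to the arXiv version of September 2019.}

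\begin{proposition}
\label{prop:Balayage}
Let $T$ be a recurrent measure-preserving map of a $\sigma$-finite measure space $(A,\mathm)$, and let $B \subset A$ satisfy $0<\mathm(B)\leq+\infty$. Then $T_B$ preserves $\mathm_{|B}$. Moreover, if $p \in [1,\infty]$, if $f$, $g \in \Lbb^p(A,\mathm)$, and if $g$ vanishes outside $B$, then
\begin{equation*}
(I-\Lcal)f=g
\quad \Longrightarrow \quad
(I-\Lcal_B)f_{|B}=g_{|B}.
\end{equation*}
\end{proposition}

We know of two earlier proofs, both in~\cite{PT}. The first extends the classical argument for the invariance of $\mathm_{|B}$~\cite[Proposition~1.5.3]{Aaronson}. It sets up a recursion over the level sets of the return time, and then removes the remainder in three stages: $p=\infty$ with $\mathm(B)$ finite; $p=\infty$ with $\mathm(B)$ infinite, through a second induced system and a doubly indexed decomposition of orbits; and finally $p<\infty$. The second proof covers $p=\infty$. It views $\Lcal$ as a Markov kernel, proves that this dual kernel is recurrent, and stops a martingale.

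\smallskip

The proof below needs no recursion, no second induced system, no dual chain and no separate treatment of these cases. It quotes no result of ergodic theory. For $E \subset B$, the function $\one_E-\one_E\circ T_B$, extended by zero, is a coboundary $u-u\circ T$, and Proposition~\ref{prop:Balayage} follows formally by integrating the Poisson equation against $u$. The only obstacle is that $u$ need not be integrable. We therefore cut $u$ off outside $E \cup T^{-1}E \cup \dots \cup T^{-n}E$, a set which recurrence makes almost invariant. The cut-off depends on $E$ alone, which is why the size of $B$ plays no role.

\smallskip

The ingredients are classical. The function $u$ is the harmonic extension of $\one_E$, and such extensions appear in the Markov chain proof of~\cite{PT}. The measures of the cut-off sets form the wandering rate of $E$~\cite{Aaronson}, and Lemma~\ref{lem:CutOff} is the familiar computation of its increments. Removing a boundary term by a cut-off is the method of Gaffney's Stokes theorem~\cite{Gaffney}; see~\cite{HKLMS} for the link between recurrence and Green's formula for Dirichlet forms. Our contribution is to combine these into a proof of Proposition~\ref{prop:Balayage}.

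\smallskip

The whole proof is in Subsection~\ref{subsec:General}. Subsection~\ref{subsec:Uniqueness} obtains the uniqueness of solutions from the same estimate, and Section~\ref{sec:GK} treats the Green-Kubo formula. We do not revisit the degree $3$ invariant.

\section{Induction invariance through a cut-off}

\subsection{General case}
\label{subsec:General}

All sets and functions are measurable. \emph{Recurrence} means that, for every $E \subset A$, almost every point of $E$ returns to $E$. We put $\varphi_B(x):=\inf\{n\geq1: \ T^nx\in B\}$, and $T_B(x):=T^{\varphi_B(x)}x$ for those $x \in B$ which return to $B$.

\smallskip

A function in $\Lbb^p$ is determined by its integrals over the sets of finite measure. Since $\Lcal$ is dual to composition with $T$, the equation $(I-\Lcal)f=g$ is therefore equivalent to
\begin{equation}
\label{eq:Weak}
\int_F g \dd\mathm
= \int_A f\cdot(\one_F-\one_F\circ T)\dd\mathm
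\qquad \text{whenever } \mathm(F)<+\infty.
\end{equation}
The same holds for $\Lcal_B$, once $T_B$ is known to preserve $\mathm_{|B}$. Recall also that, for $f \in \Lbb^p$, the integral $\int_D|f|\dd\mathm$ tends to $0$ with $\mathm(D)$ (by H\"older's inequality if $p>1$, and by absolute continuity of the integral if $p=1$).

\begin{lemma}
\label{lem:CutOff}
Let $\mathm(E)<+\infty$ and $W_n:=\bigcup_{k=0}^n T^{-k}E$. Then $\mathm(W_n\,\triangle\,T^{-1}W_n)\to0$.
\end{lemma}

\begin{proof}
The sets $W_n$ and $T^{-1}W_n$ have the same finite measure, so their symmetric difference has twice the measure of $W_n\setminus T^{-1}W_n=E\setminus\bigcup_{k=1}^{n+1}T^{-k}E$. These subsets of $E$ decrease to the set of points which never return to $E$, and that set is null.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Balayage}]
Fix $E\subset B$ of finite measure, let $W_n$ be as in the lemma, and put $w_n:=\one_{W_n}$. For any indicator function $u$,
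\begin{equation*}
uw_n-(uw_n)\circ T=(u-u\circ T)\cdot w_n+(u\circ T)\cdot(w_n-w_n\circ T).
\end{equation*}
Hence Equation~\eqref{eq:Weak} with $\one_F=uw_n$, together with the lemma, gives
\begin{equation}
\label{eq:Green}
\left|\int_{W_n}gu\dd\mathm-\int_{W_n}f\cdot(u-u\circ T)\dd\mathm\right|
\leq\int_{W_n\triangle T^{-1}W_n}|f|\dd\mathm
\longrightarrow0.
\end{equation}

Now let $u(x):=1$ if the orbit $x,Tx,T^2x,\ldots$ meets $B$ and its first point in $B$ belongs to $E$, and $u(x):=0$ otherwise. Write $E':=T_B^{-1}E$. On $B$ we have $u=\one_E$ and $u\circ T=\one_{E'}$, while outside $B$ we have $u=u\circ T$. So $gu=g\one_E$ and $u-u\circ T=\one_E-\one_{E'}$ on all of $A$. As $E \subset W_n$, Equation~\eqref{eq:Green} reads
\begin{equation}
\label{eq:Limit}
\lim_{n\to+\infty}\int_{E'\cap W_n}f\dd\mathm=\int_E(f-g)\dd\mathm.
\end{equation}

Every point of $E'$ reaches $E$, so the sets $E'\cap W_n$ increase to $E'$. For the solution $(f,g)=(\one_A,0)$ of Equation~\eqref{eq:Weak}, the limit~\eqref{eq:Limit} says that $\mathm(E')=\mathm(E)$. By $\sigma$-finiteness, $T_B$ preserves $\mathm_{|B}$. Any $f \in \Lbb^p$ is then integrable on $E'$, and by dominated convergence the limit~\eqref{eq:Limit} becomes
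\begin{equation*}
\int_E g\dd\mathm=\int_B f\cdot(\one_E-\one_E\circ T_B)\dd\mathm.
\end{equation*}
This is Equation~\eqref{eq:Weak} for the induced system.
\end{proof}

\begin{remark}[Growth at infinity]
Some control of $f$ at infinity, such as the one used in Equation~\eqref{eq:Green}, is unavoidable. Let $T(k,\omega):=(k+\omega_0,(\omega_{n+1})_{n\geq0})$ on $\Z\times\{-1,1\}^{\N}$, with the product of the counting measure and the fair Bernoulli measure. This is the simple random walk. For $f(k,\omega):=|k|$ and $B:=\{k=0\}$, we have $(I-\Lcal)f=-\one_B$ pointwise, whereas $f_{|B}=0$.
\end{remark}

\subsection{Uniqueness of solutions}
\label{subsec:Uniqueness}

The next statement is~\cite[Lemma~1.4]{PT}, where it is deduced from the balayage identity and Hurewicz' ergodic theorem. Here it comes from another choice of $u$.

\begin{lemma}
\label{lem:Liouville}
Let $(A,\mathm,T)$ be as in Proposition~\ref{prop:Balayage} and $p \in [1,\infty]$. If $f\in\Lbb^p(A,\mathm)$ and $\Lcal f=f$, then $f\circ T=f$ almost everywhere.
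\end{lemma}

\begin{proof}
We may assume that $f$ is real. Let $c$ be rational, $u:=\one_{\{f>c\}}$, and $\mathm(E)<+\infty$. Equation~\eqref{eq:Green}, applied with $B=A$ to the solutions $(f,0)$ and $(\one_A,0)$, gives
\begin{equation*}
\int_{W_n}(f-c)(u-u\circ T)\dd\mathm\longrightarrow0.
\end{equation*}
The integrand is non-negative, and it is positive on $\{f\circ T\leq c<f\}$. Since $E\subset W_n$ and $E$ is arbitrary, this set is null. Letting $c$ vary, we get $f\circ T\geq f$ almost everywhere. The same argument applies to $-f$.
\end{proof}

\section{Application to the Green-Kubo formula}
\label{sec:GK}

For functions $v$, $h$ on $A$ and $n\geq0$, write
\begin{equation*}
c_n(v,h):=\int_A v\circ T^n\cdot h\dd\mathm,
\qquad c_{-n}(v,h):=c_n(h,v).
\end{equation*}
The Green-Kubo form is $\sigma^2_{GK}(A,\mathm,T;v,h):=\sum_{n\in\Z}c_n(v,h)$. It is well defined when all the terms exist and both tails converge. Following~\cite{PT}, we say that $T$ \emph{mixes} $(v,h)$ if all the $c_n(v,h)$ exist and have a common finite limit as $n\to\pm\infty$.

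\smallskip

If $T$ is recurrent and ergodic and $\mathm(B)>0$, then $\varphi_B$ is finite almost everywhere on $A$. We split the sum of a function $f$ up to time $\varphi_B$ according to the starting point:
\begin{equation*}
\Sigma_B(f):=\one_B\sum_{k=0}^{\varphi_B-1}f\circ T^k,
\qquad
C(f):=\one_{B^c}\sum_{k=0}^{\varphi_B-1}f\circ T^k.
\end{equation*}

The following is~\cite[Theorem~3.2]{PT}. That theorem also asks for $f_1$ and $f_2$ to have zero integral, which we shall not use.

\begin{theorem}
\label{thm:GK}
Let $(A,\mathm,T)$ and $B$ be as in Proposition~\ref{prop:Balayage}, with $T$ ergodic, and let $p_1$, $p_2\in[1,\infty]$ be conjugate. Let $f_1$, $f_2$ be integrable, with $\sigma^2_{GK}(A,\mathm,T;f_1,f_2)$ well defined, and put $g_i:=\Sigma_B(f_i)$. Assume that $T$ mixes $(C(f_1),f_2)$ and $(g_1,C(f_2))$, and that for $i=1,2$,
\begin{equation}
\label{eq:Summable}
\sum_{n\geq0}\norm{\one_B\Lcal^ng_i}{\Lbb^{p_i}(A,\mathm)}<+\infty,
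\qquad
\sum_{n\geq0}\norm{\Lcal_B^ng_i}{\Lbb^{p_i}(B,\mathm_{|B})}<+\infty.
\end{equation}
Then $\sigma^2_{GK}(B,\mathm_{|B},T_B;g_1,g_2)$ is well defined and equals $\sigma^2_{GK}(A,\mathm,T;f_1,f_2)$.
\end{theorem}

We keep the two steps of~\cite{PT}, and the first one is theirs. For the second, \cite[Lemma~3.7]{PT} applies the balayage identity to $\sum_n\Lcal^ng_i$, and assumes that this series converges on all of $A$. Condition~\eqref{eq:Summable} only gives convergence on $B$, so we use instead the standard renewal decomposition (see~\cite{Sarig}), which we derive below.

\begin{proof}
\textbf{\textsc{Removing coboundaries.}}
Since $c_n(v\circ T-v,h)=c_{n+1}(v,h)-c_n(v,h)$ for all $n\in\Z$, the series $\sigma^2_{GK}(A,\mathm,T;v\circ T-v,h)$ telescopes to $0$ whenever $T$ mixes $(v,h)$. Now $g_i-f_i=C(f_i)\circ T-C(f_i)$, as one checks on $B$ and on $B^c$. By symmetry of the form and the two mixing assumptions,
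\begin{equation*}
\sigma^2_{GK}(A,\mathm,T;f_1,f_2)
=\sigma^2_{GK}(A,\mathm,T;g_1,f_2)
=\sigma^2_{GK}(A,\mathm,T;g_1,g_2).
\end{equation*}

\textbf{\textsc{Inducing.}}
Let $\{i,j\}=\{1,2\}$ and $G_i:=\sum_{n\geq0}(\Lcal^ng_i)_{|B}$. Take $E\subset B$ of finite measure, and $E':=T_B^{-1}E$. For $n\geq1$, sort the points of $B\cap T^{-n}E$ by the last time $k<n$ at which they are in $B$, and integrate $g_i$. This gives
\begin{equation*}
\int_E\Lcal^ng_i\dd\mathm=\sum_{k=0}^{n-1}\int_{E'\cap\{\varphi_B=n-k\}}\Lcal^kg_i\dd\mathm.
\end{equation*}
Sum over $n\geq1$. The double series converges absolutely, by~\eqref{eq:Summable} and because $\mathm(E')=\mathm(E)$ is finite. We obtain $\int_E(G_i-g_i)\dd\mathm=\int_{E'}G_i\dd\mathm$, that is, $(I-\Lcal_B)G_i=g_i$.

\smallskip

Thus $D:=G_i-\sum_{n\geq0}\Lcal_B^ng_i \in \Lbb^{p_i}(B,\mathm_{|B})$ is fixed by $\Lcal_B$. The map $T_B$ is recurrent and preserves $\mathm_{|B}$, so $D\circ T_B=D$ by Lemma~\ref{lem:Liouville}. Therefore
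\begin{equation*}
\int_BDg_j\dd\mathm=\int_BD\circ T_B^n\cdot g_j\dd\mathm=\int_BD\cdot\Lcal_B^ng_j\dd\mathm\longrightarrow0.
\end{equation*}
In other words, $\sum_{n\geq0}\int_A g_j\Lcal^ng_i\dd\mathm=\sum_{n\geq0}\int_B g_j\Lcal_B^ng_i\dd\mathm$, and both series converge absolutely. Add these identities for the two choices of $(i,j)$ and subtract $\int_Bg_1g_2\dd\mathm$. The result is $\sigma^2_{GK}(A,\mathm,T;g_1,g_2)=\sigma^2_{GK}(B,\mathm_{|B},T_B;g_1,g_2)$.
\end{proof}

\end{document}
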